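\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Riesz energy on high dimensional flat tori]{Riesz energy of stretched
random lattices and determinantal processes on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riesz energy, Epstein zeta function, Random lattices, Determinantal
processes, Torus}

\begin{abstract}
We give a new upper bound for the second order term of the minimal Riesz
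$s$-energy on flat tori of large dimension $d$, for all $0<s<d$. For
$s\ge d/2$ the bound is the energy gained by emptying a ball of volume $cd^2$
around each point, and for $s<d/2$ it is the dual quantity. We also show that
determinantal processes of constant intensity can approach the minimal energy,
and that those with a Hermitian projection kernel cannot reach the new bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the constant $C_{s,d}$ in the second term of the minimal
Riesz $s$-energy of $N$ points on a $d$-dimensional flat torus, when $0<s<d$
and $d$ is large.

Marzo and Ortega-Cerd\`a \cite{MO} found the best member of a family of
translation invariant determinantal processes, and deduced an explicit bound
$C_{s,d}\le A_{s,d}<0$. A better bound in high dimensions is implicit in
S\"odergren's work on random lattices \cite{Sod}. Here we take a random lattice
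and apply to it one linear map, chosen to lengthen about $d^2$ of its shortest
vectors at the same time. When $s=\delta d$ with $\delta\in(0,1)$ fixed, the
resulting bound (Theorem~\ref{main}) improves on $A_{s,d}$ by a factor
exponential in $d$. For $\delta\ne1/2$ it improves on the typical value found in
\cite{Sod} by a factor of order $d^{2\min(\delta,1-\delta)}$. It is the
counterpart, for long range energies, of Klartag's bound $cd^22^{-d}$ for the
density of sphere packings \cite{Kla1}.

We then return to the optimization problem of \cite{MO}, and solve it in the
class of all determinantal processes of constant intensity
(Theorem~\ref{dpp}).

\subsection{Riesz energy}

Let $\Lambda\subset\R^d$ be a lattice with co-volume $|\Lambda|$ and dual
$\Lambda^*$. We identify the torus $\R^d/\Lambda$ with a fundamental
parallelepiped $\Omega$, and call $\mu$ its Haar probability measure. As in
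\cite{HSSS,MO}, the periodic Riesz potential is
\begin{align*}
F_{s,\Lambda}(x)={}&\sum_{v\in\Lambda}\int_1^\infty e^{-|x+v|^2t}
\frac{t^{s/2-1}}{\Gamma(s/2)}\,dt\\
&+\frac{\pi^{d/2}}{|\Lambda|}\sum_{w\in\Lambda^*\setminus\{0\}}
e^{2\pi i\langle x,w\rangle}\int_0^1 e^{-\pi^2|w|^2/t}
\frac{t^{(s-d)/2-1}}{\Gamma(s/2)}\,dt .
\end{align*}
It is continuous outside $\Lambda$ and differs from $\dist(x,\Lambda)^{-s}$ by
a bounded function. The energy of $\omega=(x_1,\dots,x_N)$ is
$E_{s,\Lambda}(\omega)=\sum_{j\ne k}F_{s,\Lambda}(x_j-x_k)$, and
$\mathcal E_{s,\Lambda}(N)$ is its minimum.

Put $\gamma_s=\pi^{-s/2}\Gamma(s/2)$, so that
$\gamma_s|x|^{-s}=\int_0^\infty e^{-\pi t|x|^2}t^{s/2-1}dt$. For a lattice $M$
of density $D=|M|^{-1}$ let
\[
\theta_M(t)=\sum_{w\in M\setminus\{0\}}e^{-\pi t|w|^2}-Dt^{-d/2}.
\]
By Poisson summation,
\begin{equation}\label{poisson}
1+\theta_M(t)=Dt^{-d/2}\sum_{\xi\in M^*\setminus\{0\}}e^{-\pi|\xi|^2/t}.
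\end{equation}
The Epstein zeta function $\zeta_M(s)$ is the analytic continuation of
$\sum_{w\in M\setminus\{0\}}|w|^{-s}$. For $0<s<d$ it is given by
\begin{equation}\label{mellin}
\gamma_s\zeta_M(s)=\int_0^\infty\theta_M(t)\,t^{s/2-1}dt,
\end{equation}
and if $|M|=1$ it satisfies the functional equation
$\gamma_s\zeta_M(s)=\gamma_{d-s}\zeta_{M^*}(d-s)$.

We write $r=r_d$ for the radius of the ball of volume one. Thus
$\pi r^2=\Gamma(d/2+1)^{2/d}$, and for large $d$
\begin{equation}\label{stirling}
\frac{d}{2e}\le\pi r^2\le d^{2/d}\,\frac{d}{2e}.
\end{equation}

\subsection{Determinantal processes}

A simple point process in $\Omega$ is determinantal with kernel $K$ if its joint
intensities with respect to $\mu$ are $\det(K(x_i,x_j))_{1\le i,j\le k}$; see
\cite[Chap.~4]{HKPV}. Its intensity is $K(x,x)$. The kernel of an orthogonal
projection of rank $N$ in $L^2(\mu)$, which we call a Hermitian projection
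kernel, defines such a process with exactly $N$ points. The kernels of \cite{MO}
are the projections onto finite sets of characters. They all have constant
intensity.

\subsection{Random lattices}

From now on $L$ is a random lattice of co-volume one, distributed according to
the $SL_d(\R)$-invariant probability measure. A $k$-tuple of vectors of $L$ is
primitive if it can be completed to a basis, and a subgroup is primitive if it
is generated by such a tuple. We use Siegel's mean value formula in the
following form \cite{Sie,Rog55,MR}: for $1\le k<d$ and a Borel function
$F\ge0$ on $(\R^d)^k$,
\begin{equation}\label{siegel}
\E\sum_{b\in L^k\text{ primitive}}F(b)
=\frac1{\zeta(d)\zeta(d-1)\cdots\zeta(d-k+1)}\int F(b)\,db.
\end{equation}
The next two consequences are standard. For $\alpha\in\Q^k$ and
$v\in(\R^d)^k$, we write $\alpha\cdot v=\sum\alpha_iv_i$, and $q(\alpha)$ for
the least common denominator of the $\alpha_i$.

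\begin{lemma}\label{mean}
Let $k\le d-2$, and let $F$ denote a nonnegative Borel function.
\begin{enumerate}
\item[(a)] If $L'$ runs over the primitive subgroups of $L$ of rank $k$, then
\[
\E\sum_{L'}\sum_{w\in L\setminus L'}F(L',w)=\E\sum_{L'}\int_{\R^d}F(L',x)\,dx.
\]
\item[(b)] If $\alpha\in\Q^k$ and $v$ runs over the linearly independent
$k$-tuples in $L$ with $\alpha\cdot v\in L$, then
$\E\sum_vF(v)=q(\alpha)^{-d}\int F(v)\,dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_k$ of each $L'$ by a Borel rule. Each
$w\in L\setminus L'$ can be written in a unique way as
$nb_{k+1}+\sum_{i\le k}n_ib_i$, with $(b_1,\dots,b_{k+1})$ primitive, $n\ge1$
and $0\le n_i<n$. Applying \eqref{siegel} to both sides of (a), we are left with
the identity $\sum_{n\ge1}n^{k-d}=\zeta(d-k)$.

Iterating (a) gives (b) for $\alpha=0$. In general, the tuples in (b) correspond
to the injective homomorphisms from $\Z^k+\Z\alpha$ to $L$. This group contains
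$\Z^k$ with index $q(\alpha)$. Passing to one of its bases reduces (b) to the
case $\alpha=0$, with Jacobian $q(\alpha)^{-d}$.
\end{proof}

\subsection{Known bounds for the minimal energy}

Hardin, Saff, Simanek and Su \cite{HSSS} proved that, for $0<s<d$,
\[
\mathcal E_{s,\Lambda}(N)=N^2\int_\Omega F_{s,\Lambda}\,d\mu
+C_{s,d}|\Lambda|^{-s/d}N^{1+s/d}+o(N^{1+s/d}),
\]
with $C_{s,d}$ independent of $\Lambda$. They also proved (the lower bound is in
\cite[Section~4]{HSSS}) that
\begin{equation}\label{hsss}
-\frac{2d}{\gamma_s\,s(d-s)}\le C_{s,d}\le\inf_{|M|=1}\zeta_M(s).
\end{equation}
Optimal configurations are known for $d=1$, and for $d=8,24$ by \cite{CKMRV}.
The case $d=2$ has recently been announced in \cite{OAI}.

In large dimensions, Sarnak and Str\"ombergsson \cite{SS} observed that
$\E\,\zeta_L(s)=0$, so that $C_{s,d}<0$. After an application of the
duplication formula, the bound of \cite{MO} reads
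\[
C_{s,d}\le A_{s,d}=-d\,(2\pi r_d)^s\,
\frac{\Gamma\left(\frac{d-s}2\right)\Gamma\left(\frac{s+1}2\right)}
{2\sqrt\pi\,\Gamma\left(\frac s2+1\right)\Gamma\left(\frac{d+s}2+1\right)}.
\]
S\"odergren \cite{Sod} showed that, for $s=\delta d$ with $1/2<\delta<1$ fixed,
the random variable $r_d^{\,s}\zeta_L(s)$ has a limit distribution as
$d\to\infty$. He also treated $\delta\to1$, after subtracting the pole. So a
typical lattice has $\zeta_L(s)$ of order $r_d^{-s}$. Since the limit law is
unbounded below, one gets $r_d^{\,s}C_{s,d}\to-\infty$, but without a rate. The
functional equation transfers these facts to $\delta<1/2$. We know of no better
upper bound in high dimensions.

\section{Expected energies}

For $V>0$ and $d/2\le s<d$ define
\[
H_{s,d}(V)=-\int_{|x|\le r_dV^{1/d}}\frac{dx}{|x|^s}
=-\frac d{d-s}\,r_d^{-s}\,V^{1-s/d}.
\]
This is the change in potential at the centre of a ball of volume $V$ when the
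ball is removed from a uniform charge of density one. For $0<s<d/2$ we define
$H_{s,d}$ through the functional equation,
\[
H_{s,d}(V)=\frac{\gamma_{d-s}}{\gamma_s}H_{d-s,d}(V)
=-\frac{\Gamma\left(\frac{d-s}2\right)}{\pi^{d/2-s}\,\Gamma\left(\frac s2\right)}
\,\frac ds\,r_d^{\,s-d}\,V^{s/d}.
\]
In these terms, typical lattices correspond to volumes $V$ of order one, as long
as $s/d$ stays away from $1/2$. Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $d_0$ with the following property. For
every $d\ge d_0$ and every $0<s<d$, there is a lattice $M\subset\R^d$ of
co-volume one such that $\zeta_M(s)\le H_{s,d}(cd^2)$. In particular
\[
C_{s,d}\le H_{s,d}(cd^2),\qquad 0<s<d.
\]
\end{theorem}

\begin{remark}
The idea of lengthening the short vectors of a random lattice by a linear map is
due to Rogers \cite{Rog47}, who dealt with $d$ vectors. Klartag \cite{Kla1}
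reached $d^2$ vectors by means of a Brownian motion in the space of ellipsoids.
For refinements in the packing problem see \cite{AGZ,GGS}.

A lower bound for the shortest vector is not enough here, because the sum
defining $\zeta_M(s)$ diverges. The contribution of exponentially many long
vectors has to cancel against an integral, and this cancellation must survive a
deformation that depends on the lattice. We use a deformation given by a closed
formula, so that the expected energy can be computed by inclusion--exclusion.
\end{remark}

The proof takes the next three subsections. In them $d$ is assumed larger than
an absolute constant, and all estimates are uniform in $s$.

\subsection{Inclusion--exclusion over independent sets}

Sieving a random lattice with linearly independent tuples goes back to Schmidt
\cite{Sch}, and was developed by Kim \cite{Kim} and Klartag \cite{Kla2}. We need
a sieve in which the coefficient of a tuple depends only on the lattice points
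in its span. It is provided by Whitney's broken circuit expansion \cite{Whi}, in
the weighted form used by Penrose \cite{Pen} for graphs.

Let $S$ be a finite, totally ordered set of nonzero vectors, and let
$u:S\to[0,1]$. For $T\subset S$ write $u^T=\prod_{v\in T}u(v)$. The letter $I$
will always denote a linearly independent subset of $S$. Put
\begin{gather*}
\ex(I)=\big\{v\in S\setminus I:\ v\in\spn\{v'\in I:v'<v\}\big\},\\
\varpi(I)=(-1)^{|I|}u^I\prod_{v\in\ex(I)}(1-u(v)).
\end{gather*}

\begin{lemma}\label{whitney}
For every $k\ge1$,
\[
\Big|\prod_{v\in S}(1-u(v))-\sum_{|I|\le k}\varpi(I)\Big|\le\sum_{|I|=k}u^I .
\]
\end{lemma}

\begin{proof}
For $T\subset S$, let $I(T)$ consist of the elements of $T$ that are not in the
span of smaller elements of $T$. It is a basis of $\spn T$, and $I(T)=I$ if and
only if $I\subset T\subset I\cup\ex(I)$. Hence
\[
\varpi(I)=\sum_{T:\,I(T)=I}(-1)^{|T|}u^T .
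\]
The three expressions in the statement are affine in each variable $u(v)$. We
may therefore assume that $u$ is the indicator of a set $S'$. The case
$S'=\emptyset$ is trivial, so fix $v_0\in S'$.

The product is then zero, and $\sum_{|I|\le k}\varpi(I)$ is the sum of
$(-1)^{|T|}$ over the sets $T\subset S'$ of rank at most $k$. Pair each $T$ not
containing $v_0$ with $T\cup\{v_0\}$. All terms cancel, except those where $T$
has rank $k$ and $v_0\notin\spn T$. What remains is the sum of $\varpi(I)$ over
the $I$ with $|I|=k$ and $v_0\notin\spn I$. Since $|\varpi(I)|\le u^I$, the
lemma follows.
\end{proof}

Let $B$ be a closed ball centred at the origin, of radius $R$ and volume
$V\le d^2$, and put $k_0=\lfloor d/1000\rfloor$. The next lemma shows that
linear relations among at most $k_0$ vectors of $L\cap B$ carry little weight.
Let $\mathcal A_j$ be the set of $\alpha\in\Q^j$ with no zero entry, where for
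$j=1$ we exclude $\alpha=\pm1$.

\begin{lemma}\label{relations}
The sum
\[
\Sigma=\sum_{j=1}^{k_0}\sum_{\alpha\in\mathcal A_j}q(\alpha)^{-d}
\int_{B^j}\Big(\frac R{|\alpha\cdot v|}\Big)^{d/8}dv
\]
satisfies $(d^2+3)\Sigma\le e^{-d/100}$.
\end{lemma}

\begin{proof}
Let $Z$ be a centred Gaussian vector in $\R^d$ with covariance
$d^{-1}\mathrm{Id}$. By \eqref{stirling}, the uniform probability density on the
unit ball is at most $d$ times the density of $Z$. Also
\[
\E|Z|^{-d/8}=\Big(\frac d2\Big)^{d/16}\frac{\Gamma(7d/16)}{\Gamma(d/2)}
\le\Big(\frac{d/2}{7d/16-1}\Big)^{d/16}\le2^{d/32}.
\]
So the integral over $B^j$ is at most $(Vd)^j|\alpha|^{-d/8}2^{d/32}$.

Write $\alpha=n/q$ with $q=q(\alpha)$ and $n\in(\Z\setminus\{0\})^j$. Then
$\ell=q^2|n|^2\ge\max(j,2)$ and $q^{-d}|\alpha|^{-d/8}\le\ell^{-d/16}$. As
$j+1\le d/64$, the term corresponding to $\alpha$ is at most
\[
d^{3j}\ell^{-d/32}\le d^{3j}\max(j,2)^{-d/64}(q\,n_1\cdots n_j)^{-2}.
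\]
Summing over $q$ and $n$, and separating $j\le\sqrt d$ from $j>\sqrt d$,
\begin{align*}
\Sigma&\le2\sum_{j=1}^{k_0}(4d^3)^j\max(j,2)^{-d/64}\\
&\le2d\Big((4d^3)^{\sqrt d}\,2^{-d/64}+(4d^3)^{d/1000}d^{-d/128}\Big).
\end{align*}
The right hand side is $2^{-d/64+o(d)}$, and $(\log2)/64>1/100$.
\end{proof}

Let $L_+$ be the set of lexicographically positive vectors of $L$. Let $u_x(v)$
be a Borel function of $(x,v)\in\R^d\times\R^d$ with values in $[0,1]$, even in
$v$ and vanishing for $v\notin B$. Define
\[
\Pi(x)=\prod_{v\in L_+}(1-u_x(v)),\qquad\lambda(x)=\frac12\int u_x(v)\,dv.
\]
If $L_+$ were a Poisson process, the two left hand sides below would vanish, the
second one by Mecke's formula. What matters in (b) is that the first error term
does not involve $\int f$, which will be exponentially large.

\begin{proposition}\label{mecke}
Let $\rho\ge1$.
\begin{enumerate}
\item[(a)] For every $x$,
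\[
\big|\E\,\Pi(x)-e^{-\lambda(x)}\big|
\le e^{-d/100}e^{\lambda(x)}+2\rho^{-k_0}e^{\rho\lambda(x)}.
\]
\item[(b)] Let $f\ge0$ be an integrable Borel function and $h$ a number such that
$f(x)e^{\lambda(x)}\le h\min(1,(R/|x|)^{d/8})$ for all $x$. Then
\begin{multline*}
\Big|\E\sum_{w\in L\setminus\{0\}}f(w)\Pi(w)-\int f\,\E\,\Pi\,dx
+\int f(x)u_x(x)e^{-\lambda(x)}dx\Big|\\
\le e^{-d/100}h+4\rho^{1-k_0}\int fe^{\rho\lambda}\,dx .
\end{multline*}
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S=L_+\cap B$ with the lexicographic order, and write $\varpi_x(I)$ for the
weights associated with $u_x$. All sums over $I$ are restricted to $|I|\le k_0$.
By Lemma~\ref{mean}(b) with $\alpha=0$,
\begin{align}
\E\sum_{|I|=k}u_x^I&=\frac{\lambda(x)^k}{k!},\label{free}\\
\E\sum_{|I|=k}\sum_{w\in\pm I}f(w)u_w^I
&=\int f(x)u_x(x)\frac{\lambda(x)^{k-1}}{(k-1)!}\,dx .\label{diag}
\end{align}

Call $(I,z)$ a relation if $z\in L\cap\spn I$, $z\ne0$ and $z\notin\pm I$. Note
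that $|\varpi_x(I)-(-1)^{|I|}u_x^I|\le u_x^I$, and that this difference is zero
unless there is a relation $(I,z)$ with $z\in B$. We claim that
\begin{align}
\E\sum_{(I,z),\,z\in B}u_x^I&\le e^{\lambda(x)}\Sigma,\label{r0}\\
\E\sum_{(I,z)}f(z)u_z^I&\le h\Sigma,\label{r1}\\
\E\sum_{(I,z),\,z\in B}\ \sum_{w\in\pm I}f(w)u_w^I&\le(1+V)h\Sigma.\label{r2}
\end{align}
Indeed, in a relation we have $z=\alpha\cdot(v_1,\dots,v_j)$ with
$\alpha\in\mathcal A_j$, for a unique subset $J=\{v_1,\dots,v_j\}$ of $I$. Apply
Lemma~\ref{mean}(b) to the whole of $I$, with $\alpha$ extended by zeros.
Ordering $J$ and allowing both signs produces a factor $1/(2^jj!)$. On $J$ we
bound $u$ by $\one_B$. Integrating the elements of $I\setminus J$, and summing
over their number, gives a factor at most $e^\lambda$. Now \eqref{r0} follows
from $\one_B(z)\le(R/|z|)^{d/8}$, and \eqref{r1} from the hypothesis on $f$. In
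\eqref{r2} we use in addition $f(w)e^{\lambda(w)}\le h$. Either $w\in\pm J$,
which leaves $2j\le2^jj!$ choices, or $w$ is a further variable, to be
integrated over $B$. This proves the claim.

By Lemma~\ref{whitney}, \eqref{free}, \eqref{r0} and Taylor's formula,
\[
\big|\E\,\Pi(x)-e^{-\lambda(x)}\big|\le e^{\lambda(x)}\Sigma
+\frac{\lambda(x)^{k_0}}{k_0!}+\frac{\lambda(x)^{k_0+1}}{(k_0+1)!}.
\]
Since $\lambda^k/k!\le\rho^{-k}e^{\rho\lambda}$, part (a) follows from
Lemma~\ref{relations}.

To prove (b), we replace $\Pi(x)$ by $\sum_I\varpi_x(I)$ in the first two terms.
By Lemma~\ref{whitney}, the error in the second term is at most
$\int f\lambda^{k_0}/k_0!$. The error in the first is at most
$\E\sum_{|I|=k_0}\sum_{w\ne0}f(w)u_w^I$. We split this sum according to whether
$w\notin\spn I$, $w\in\pm I$, or $(I,w)$ is a relation. By Lemma~\ref{mean},
\eqref{diag} and \eqref{r1}, it is at most
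\[
\int f\frac{\lambda^{k_0}}{k_0!}\,dx
+\int f\frac{\lambda^{k_0-1}}{(k_0-1)!}\,dx+h\Sigma .
\]

The weight $\varpi_x(I)$ depends on $L$ only through the primitive subgroup
$L\cap\spn I$. So Lemma~\ref{mean}(a) gives the exact cancellation
\[
\E\sum_I\sum_{w\in L\setminus\spn I}f(w)\varpi_w(I)
=\E\sum_I\int f(x)\varpi_x(I)\,dx ,
\]
where both sides converge absolutely by \eqref{free}. Only the terms with
$w\in\spn I$ are left. Those where $(I,w)$ is a relation contribute at most
$h\Sigma$ in absolute value, by \eqref{r1}. In those with $w\in\pm I$, we
replace $\varpi_w(I)$ by $(-1)^{|I|}u_w^I$, at the cost given by \eqref{r2}. By
\eqref{diag} they then add up to
\[
-\int f(x)u_x(x)\sum_{k=0}^{k_0-1}\frac{(-\lambda(x))^k}{k!}\,dx .
\]
This differs from $-\int f(x)u_x(x)e^{-\lambda(x)}dx$ by at most
$\int f\lambda^{k_0}/k_0!$. The total error is therefore at most
$(V+3)h\Sigma+4\rho^{1-k_0}\int fe^{\rho\lambda}$, and we conclude with
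Lemma~\ref{relations}.
\end{proof}

\subsection{Stretching the short vectors}

We fix the absolute constants
\[
\rho=e^{20000},\qquad\varepsilon=\frac1{4\rho},\qquad t_0=e^{-32},
\]
and take $V=\varepsilon d^2$, so that $R=rV^{1/d}$. For large $d$ we have
$4\rho^{1-k_0}e^{\rho/2}\le e^{-19d}$. Let $a(v)=R^2/|v|^2-1$, and consider the
random quadratic form
\begin{equation}\label{form}
Q(x)=|x|^2+\sum_{v\in L_+,\ r<|v|\le R}a(v)\frac{\langle x,v\rangle^2}{|v|^2}.
\end{equation}
The term indexed by $v$, acting alone, would stretch $v$ to length exactly $R$.
Let $M$ be the image of $L$ under the positive square root of the matrix of $Q$.
Its density is $D=\int e^{-\pi Q(x)}dx\le1$. Let $G$ be the event that $L$ has
no nonzero vector of length at most $r$.

For $t>0$ define
\[
u_x(v)=\begin{cases}
1,&|v|\le r,\\
1-\exp\big(-\pi t\,a(v)\langle x,v\rangle^2/|v|^2\big),&r<|v|\le R,\\
0,&|v|>R.
\end{cases}
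\]
With this choice,
\begin{equation}\label{product}
\one_G\,e^{-\pi tQ(x)}=e^{-\pi t|x|^2}\Pi(x).
\end{equation}
By rotation invariance, $\lambda$ and $\E\,\Pi$ depend only on
$\tau=\pi t|x|^2$.

Put $\beta=\frac1{2d}\int_{r<|v|\le R}a(v)\,dv$. Integration in polar
coordinates gives
\[
\int_Ba\,dv=\frac{2V}{d-2},\qquad\int_Ba^2\,dv=\frac{8V}{(d-2)(d-4)}.
\]
In particular $\beta\le2\varepsilon=1/(2\rho)$. A coordinate on the unit sphere
has second moment $1/d$ and fourth moment $3/(d(d+2))$. So the inequalities
$y-y^2/2\le1-e^{-y}\le y$ yield
\begin{equation}\label{lambda}
\frac12+\beta\tau-\frac{7\varepsilon\tau^2}{d^2}\le\lambda\le\frac12+\beta\tau .
\end{equation}
Using the lower bound when $\tau\le10d$, and $\lambda\ge0$ otherwise, we get
\begin{equation}\label{explambda}
e^{-\lambda}\le1.1\,e^{-1/2-\beta\tau}+e^{\tau/2-5d},\qquad\tau>0.
\end{equation}

For a unit vector $y$ and $0<p\le2d$ let
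\[
m_p=\E\big[\one_GQ(y)^{-p/2}\big]
=\frac1{\Gamma(p/2)}\int_0^\infty e^{-\tau}\,\E\,\Pi\ \tau^{p/2-1}d\tau .
\]
Let $\widetilde m_p$ be the same integral with $e^{-\lambda}$ in place of
$\E\,\Pi$, and let $n_p=e^{-1/2}(1+\beta)^{-p/2}$. Note that
$n_p\ge e^{-d/1000}$. By Proposition~\ref{mecke}(a) and \eqref{lambda},
\begin{equation}\label{mtilde}
|m_p-\widetilde m_p|\le e^{1/2-d/100}(1-\beta)^{-d}+e^{-19d}2^d\le e^{-d/200}.
\end{equation}
By \eqref{lambda} and \eqref{explambda},
$n_p\le\widetilde m_p\le1.1\,n_p+e^{-4d}$. Therefore
\begin{equation}\label{moments}
0.99\,n_p\le m_p\le1.11\,n_p,\qquad0<p\le2d.
\end{equation}

Now fix $s\in[d/2,d)$, and write $\delta=s/d$ and $U=\gamma_sr^{-s}$. By
\eqref{stirling} and the inequality $\Gamma(y+1)\ge(y/e)^y$, we have
$U\ge d^{-2}\delta^{s/2}$. It follows that
\begin{equation}\label{unit}
m_sU\ge e^{-d}.
\end{equation}
We also need a crude tail estimate. For $t\ge t_0$ we have
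$t^{s/2}\le t_0^{-d/4-1}t^{(d+2)/2}$, and so
\begin{equation}\label{tail}
\begin{split}
\int_{t_0}^\infty\!\!\int_{|x|>r}e^{-\pi t|x|^2/2}\,dx\,t^{s/2-1}dt
&\le t_0^{-d/4-1}2^{d/2+1}\gamma_{d+2}\int_{|x|>r}\frac{dx}{|x|^{d+2}}\\
&=t_0^{-d/4-1}2^{d/2+1}\frac d{2\pi r^2}\le e^{9d}.
\end{split}
\end{equation}

Proposition~\ref{mecke} loses its accuracy as $t\to0$. For this reason we cut
off the integral in \eqref{mellin} at $t_0$, and add a term that penalizes short
dual vectors:
\[
\mathcal F(M)=\int_{t_0}^\infty\theta_M(t)\,t^{s/2-1}dt
+t_0^{d/8}\big(1+\theta_M(t_0)\big).
\]

\begin{proposition}\label{expected}
For the stretched lattice $M$,
\[
\E\big[\one_G\,\mathcal F(M)\big]
\le-\frac{m_sU}{1-\delta}\Big(\frac V{16}\Big)^{1-\delta}.
\]
\end{proposition}

\begin{proof}
Let $\Delta(t)=\E[\one_G\theta_M(t)]$. Since $Dt^{-d/2}=\int e^{-\pi tQ(x)}dx$,
formula \eqref{product} gives
\[
\Delta(t)=\E\sum_{w\in L\setminus\{0\}}e^{-\pi t|w|^2}\Pi(w)
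-\int e^{-\pi t|x|^2}\,\E\,\Pi(x)\,dx .
\]
The terms with $|w|\le r$ vanish. We apply Proposition~\ref{mecke}(b) to
$f(x)=e^{-\pi t|x|^2}\one_{\{|x|>r\}}$. By \eqref{lambda} we may take
\[
h=h(t)=2\sup_{z\ge1}z^{d/8}e^{-\kappa tz^2},\qquad
\kappa=\pi(1-\beta)r^2\ge\frac d{4e}.
\]
For $r<|x|\le R$ we have $f(x)u_x(x)=e^{-\pi t|x|^2}-e^{-\pi tR^2}$. Using also
$\rho\beta\le1/2$, we obtain
\begin{equation}\label{Delta}
\Delta(t)\le-P_1(t)+P_2(t)+e^{-d/100}h(t)
+e^{-19d}\int_{|x|>r}e^{-\pi t|x|^2/2}dx,
\end{equation}
where
\begin{align*}
P_1(t)&=\int_{|x|\le r}e^{-\pi t|x|^2}\E\,\Pi(x)\,dx
+\int_{r<|x|\le R}e^{-\pi t|x|^2-\lambda(x)}dx,\\
P_2(t)&=\int_{r<|x|\le R}e^{-\pi tR^2-\lambda(x)}dx .
\end{align*}
Clearly $0\le P_2\le P_1\le V$. We integrate \eqref{Delta} against
$t^{s/2-1}dt$ over $[t_0,\infty)$. Fubini's theorem applies because
$\theta_M(t)\ge-t^{-d/2}$ and $s<d$.

For the first term, the range $t<t_0$ would contribute at most $Vt_0^{d/4}$.
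Hence, by \eqref{mtilde} and \eqref{unit},
\begin{align*}
\int_{t_0}^\infty P_1\,t^{s/2-1}dt
&\ge\gamma_sm_s\int_{|x|\le r}\frac{dx}{|x|^s}
+\gamma_s\widetilde m_s\int_{r<|x|\le R}\frac{dx}{|x|^s}-Ve^{-8d}\\
&=m_sU\,\frac{V^{1-\delta}}{1-\delta}+o(m_sU).
\end{align*}

For the second term we use \eqref{explambda}. By the inequality between the
arithmetic and geometric means,
$R^2+\beta|x|^2\ge(1+\beta)R^2(|x|/R)^{2\beta}$ for $x\in B$. Since
$\gamma_sR^{-s}V=UV^{1-\delta}$,
\begin{align*}
\int_0^\infty P_2\,t^{s/2-1}dt
&\le\gamma_s\int_B\Big(\frac{1.1\,e^{-1/2}}{(R^2+\beta|x|^2)^{s/2}}
+\frac{e^{-5d}2^{s/2}}{R^s}\Big)dx\\
&\le\Big(\frac{1.1\,n_s}{1-\beta}+e^{-4d}\Big)UV^{1-\delta}
\le1.2\,m_sUV^{1-\delta}.
\end{align*}

For the third term, $h(t)=2e^{-\kappa t}$ if $\kappa t\ge d/16$, and
$h(t)=2(d/(16e\kappa t))^{d/16}$ otherwise. As $y^{s/2}e^{-y}\le\Gamma(s/2+1)$
for all $y>0$,
\[
\int_0^\infty h\,t^{s/2-1}dt\le2\kappa^{-s/2}
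\Big(\Gamma(s/2)+\frac{\Gamma(s/2+1)}{s/2-d/16}\Big)\le6(1-\beta)^{-s/2}U .
\]
After multiplication by $e^{-d/100}$ this is $o(m_sU)$. The fourth term
contributes at most $e^{-10d}$ by \eqref{tail}, and this is $o(m_sU)$ too.

It remains to bound the penalty. We have $h(t_0)\le2(4t_0)^{-d/16}\le e^{2d}$.
So, by \eqref{Delta} and $P_2\le P_1$,
\[
t_0^{d/8}\big(1+\Delta(t_0)\big)
\le e^{-4d}\big(1+e^{2d}+e^{-19d}(2/t_0)^{d/2}\big)=o(m_sU).
\]
Adding up,
\[
\E\big[\one_G\,\mathcal F(M)\big]
\le-m_sUV^{1-\delta}\Big(\frac1{1-\delta}-\frac32\Big).
\]
Finally, $1-\frac32y\ge16^{-y}$ for $0\le y\le1/2$ by convexity, and we take
$y=1-\delta$.
\end{proof}

\subsection{The upper bound for the minimal energy}

We still have to remove the cutoff and normalize the co-volume. Keep
$s\in[d/2,d)$ and set
\[
Y=\max\Big(\frac U{1-\delta},\ -\gamma_s\inf_{|M'|=1}\zeta_{M'}(s)\Big),
\]
which is finite by \eqref{hsss}.

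\begin{lemma}\label{cutoff}
Every lattice $M$ of density $D\le1$ satisfies $\mathcal F(M)\ge-D^\delta Y$.
\end{lemma}

\begin{proof}
Suppose first that $\pi|\xi|^2\ge t_0d/2$ for all
$\xi\in M^*\setminus\{0\}$. Then each term $t^{-d/2}e^{-\pi|\xi|^2/t}$ in
\eqref{poisson} is increasing on $(0,t_0]$. Hence
\[
\int_0^{t_0}\theta_M(t)\,t^{s/2-1}dt\le\frac2s\,t_0^{s/2}\big(1+\theta_M(t_0)\big)
\le t_0^{d/8}\big(1+\theta_M(t_0)\big).
\]
By \eqref{mellin} and scaling,
$\mathcal F(M)\ge\gamma_s\zeta_M(s)\ge-D^\delta Y$.

Otherwise, one term of \eqref{poisson} already gives
\[
t_0^{d/8}\big(1+\theta_M(t_0)\big)\ge Dt_0^{-3d/8}e^{-d/2}\ge De^{11d}.
\]
On the other hand $\theta_M(t)\ge-D\int e^{-\pi t|x|^2}dx$. Splitting this
integral at $|x|=r$ and using \eqref{tail},
\[
\int_{t_0}^\infty\theta_M(t)\,t^{s/2-1}dt\ge-D\Big(\frac U{1-\delta}+e^{9d}\Big).
\]
Thus $\mathcal F(M)\ge-DY\ge-D^\delta Y$.
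\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the functional equation we may assume that $s\ge d/2$. The density $D$ of the
stretched lattice is the mean of $Q^{-d/2}$ over the unit sphere, so
$\E[\one_GD]=m_d$. By Jensen's inequality, Lemma~\ref{cutoff} and
Proposition~\ref{expected},
\[
m_d^\delta\,Y\ge\E\big[\one_GD^\delta\big]\,Y
\ge\frac{m_sU}{1-\delta}\Big(\frac V{16}\Big)^{1-\delta}.
\]
H\"older's inequality gives $m_d^{2-\delta}\le m_s\,m_{2d}^{1-\delta}$. By
\eqref{moments}, $m_d^2/m_{2d}\ge0.99^2e^{-1/2}/1.11>1/2$. Hence
$m_s\ge2^{-(1-\delta)}m_d^\delta$, and
\[
Y\ge\frac U{1-\delta}\Big(\frac V{32}\Big)^{1-\delta}=-\gamma_sH_{s,d}(V/32).
\]
For large $d$ we have $V>32$, so $Y>U/(1-\delta)$. The maximum defining $Y$ is
then attained by its second argument, and
\[
\inf_{|M'|=1}\zeta_{M'}(s)\le H_{s,d}(V/32)<H_{s,d}(V/64).
\]
This proves the first assertion with $c=\varepsilon/64$. The second follows from
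\eqref{hsss}.
\end{proof}

\subsection{Determinantal processes of constant intensity}

We now enlarge the family of \cite{MO} to all determinantal processes with $N$
points and constant intensity. The best expected energy in this class is the
minimal energy itself, so the bound of Theorem~\ref{main} is also achieved
asymptotically by such processes. For Hermitian projection kernels this is
false.

\begin{theorem}\label{dpp}
Let $d\ge1$ and $0<s<d$, and let $\Lambda\subset\R^d$ be a lattice.
\begin{enumerate}
\item[(a)] Let $N\ge2$. There are real bounded kernels $K_m$, $m\ge1$, of finite
rank, such that $K_m(x,x)=N$ and $K_m(x+z,y+z)=K_m(x,y)$ for
$z\in m^{-1}\Lambda$. They define determinantal processes with exactly $N$
points, whose expected energies tend to $\mathcal E_{s,\Lambda}(N)$ as
$m\to\infty$.
\item[(b)] If $\omega$ is drawn from the process given by a Hermitian projection
kernel with $K(x,x)=N$, then
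\[
\E\,E_{s,\Lambda}(\omega)\ge N^2\int_\Omega F_{s,\Lambda}\,d\mu
-\frac d{d-s}\,r_d^{-s}|\Lambda|^{-s/d}N^{1+s/d}-O(N),
\]
where the implied constant depends only on $s$ and $\Lambda$.
\end{enumerate}
\end{theorem}

The processes in (a) are built from loop-free Markov chains, which are
determinantal by a theorem of Borodin \cite{Bor}. In our case this can be
checked directly.

\begin{proof}
(a) Let $(x_1,\dots,x_N)$ be a minimizing configuration. Its points are
distinct. Let $Z_m=m^{-1}\Lambda/\Lambda$, a group of order $n=m^d$, and choose
$z_j\in Z_m$ with $x_j\in z_j+m^{-1}\Omega$. Split $m^{-1}\Omega$ into Borel
sets $W_1,\dots,W_N$ of equal measure. The cells
\[
W_{j,g}=g+z_j+W_j,\qquad1\le j\le N,\quad g\in Z_m,
\]
form a partition of the torus into sets of measure $1/(Nn)$.

Choose $g$ uniformly in $Z_m$, and then, independently, one uniform point in
each of $W_{1,g},\dots,W_{N,g}$. The differences of these points converge
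uniformly to the $x_i-x_j$ as $m\to\infty$. So the expected energy tends to
$\mathcal E_{s,\Lambda}(N)$. The $k$-th joint intensity is $(Nn)^k/n$ if the $k$
points lie in different cells with the same $g$, and it is zero otherwise.

Define
\[
K_m(x,y)=N-Nn\,\one_{\{i<j,\ g=g'\}},\qquad x\in W_{i,g},\quad y\in W_{j,g'}.
\]
This kernel has the stated diagonal and invariance. Consider its determinant at
$k$ points. It vanishes if two of them share a cell. If not, group the points
according to $g$, into $b$ groups, and order each group by $j$. The matrix
divided by $Nn$ is then $n^{-1}\one\one^t-T$. Here $T$ is block diagonal, with
$b$ blocks having ones strictly above the diagonal and zeros elsewhere. Since
$T$ has rank $k-b$, the determinant vanishes if $b\ge2$. If $b=1$, subtracting
from each row the previous one shows that $\det(n^{-1}\one\one^t-T)=1/n$. These
are the required joint intensities.

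(b) The second joint intensity is $N^2-|K(x,y)|^2$, so
\[
\E\,E_{s,\Lambda}(\omega)=N^2\int_\Omega F_{s,\Lambda}\,d\mu
-\int_{\Omega^2}|K(x,y)|^2F_{s,\Lambda}(x-y)\,d\mu(x)\,d\mu(y).
\]
For fixed $x$ we have $|K(x,y)|^2\le N^2$ and $\int|K(x,y)|^2d\mu(y)=N$. Under
these constraints, the integral of $|K(x,y)|^2\dist(x-y,\Lambda)^{-s}$ is
largest when $|K(x,\cdot)|^2$ equals $N^2$ on the ball around $x$ of volume
$|\Lambda|/N$. For large $N$ this ball embeds in the torus, and the value is
$\frac d{d-s}r_d^{-s}|\Lambda|^{-s/d}N^{1+s/d}$. Replacing
$\dist(\cdot,\Lambda)^{-s}$ by $F_{s,\Lambda}$ costs $O(N)$.
\end{proof}

\begin{remark}
Theorem~\ref{main} goes below the limit in Theorem~\ref{dpp}(b) for every $s$,
once $cd^2>1$. In fact
\[
|H_{s,d}(V)|\ge V^{\min(s,d-s)/d}\,\frac d{d-s}\,r_d^{-s}
\ge V^{\min(s,d-s)/d}\,|A_{s,d}| .
\]
The second inequality is Theorem~\ref{dpp}(b) for the kernels of \cite{MO}. The
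first is an equality for $s\ge d/2$. For $s<d/2$ it says that
\[
\log\Gamma\Big(\frac{d-s}2+1\Big)-\log\Gamma\Big(\frac s2+1\Big)
-\Big(1-\frac{2s}d\Big)\log\Gamma\Big(\frac d2+1\Big)\ge0.
\]
This holds because the left hand side is concave on $[0,d/2]$ and vanishes at
both ends.

The actual gain over $A_{s,d}$ is much larger. For $s=\delta d$ with
$\delta\in(0,1)$ fixed, Stirling's formula gives
$r_d^{\,s}|A_{s,d}|=e^{-\varphi(\delta)d+O(\log d)}$, where
\[
\varphi(\delta)=\frac{1+\delta}2\log(1+\delta)-\frac{1-\delta}2\log(1-\delta)
-\delta\log2 .
\]
This function is strictly concave and vanishes at $0$ and $1$, so it is
positive. For example, at $s=d/2$ we have
$r_d^{\,s}A_{s,d}=-(16/27)^{d/4+o(d)}$, while Theorem~\ref{main} gives
$r_d^{\,s}C_{s,d}\le-2\sqrt c\,d$.
\end{remark}

\begin{remark}
For fixed $s$, $|A_{s,d}|$ is of order $d^{-s/2}$. By contrast,
Theorem~\ref{main} and \eqref{hsss} give
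\[
-\frac{\pi^{s/2}}{\Gamma(1+s/2)}\le\liminf_{d\to\infty}C_{s,d}
\le\limsup_{d\to\infty}C_{s,d}\le-\frac{(\pi/e)^{s/2}}{\Gamma(1+s/2)},
\]
so the bound has the right order in $d$. This limiting upper bound can also be
deduced from \cite{Sod}. In that regime our improvement is the lower order
factor $(cd^2)^{s/d}$.

We have not determined the order of $C_{s,d}$ when $s$ is proportional to $d$.
There the bound of Theorem~\ref{main} and the lower bound in \eqref{hsss} still
differ by an exponential factor, as happens for sphere packings. Moreover, the
lattice in Theorem~\ref{main} may depend on $s$, and the proof gives a very
small $c$ and a very large $d_0$, which we have not tried to optimize.
\end{remark}

\end{document}
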